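# Optimal integrability for backward stochastic differential equations on Sierpinski gaskets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which moment conditions on the data guarantee the solvability of Lipschitz backward stochastic differential equations driven by the Brownian martingale on a Sierpinski gasket of any dimension. Let $d_s$ be the spectral dimension, $T$ the duration and $K_1$ the Lipschitz constant in $z$. Integrability of $|\xi|\exp(a(\log^+|\xi|)^{d_s/2})$, for the terminal value $\xi$, is sufficient if and only if $a>c_*K_1T^{1-d_s/2}$, where $c_*$ depends only on the gasket. Solvability therefore fails at the critical constant, although it is known to hold there on Euclidean spaces. This follows from a necessary and sufficient condition on an arbitrary moment function. We also find the exact order of the exponential moments of the quadratic process, and show that integrability alone suffices for Markovian terminal values.

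**Keywords** Sierpinski gasket, backward stochastic differential equations, Kusuoka measure, Orlicz classes

**Mathematics Subject Classification** 28A80, 60H10, 60F10

## 1 Introduction

Fractals are used in physics as models of disordered media, and the Sierpinski gasket is the basic example on which anomalous diffusion can be studied rigorously. Its Brownian motion is due to S. Goldstein [9] and S. Kusuoka [14]. M. Barlow and E. Perkins [2] estimated the heat kernel, and the analytic theory is presented by J. Kigami in [13]. Kusuoka [15] showed that a single martingale $W$ represents all martingale additive functionals of finite energy. The Revuz measure of $\langle W\rangle$ is singular to the Hausdorff measure, so stochastic calculus on the gasket runs on two different clocks, $t$ and $\langle W\rangle_t$.

X. Liu and Z. Qian [17] introduced backward stochastic differential equations (BSDEs) driven by $W$, with one drift for each clock. Their main theorem gives a unique solution when the data are square integrable against the weight $e^{2\beta\langle W\rangle}$, for a large $\beta$. The theory was then applied to stochastic control [16] and to parabolic equations [18].

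In this paper we find the weakest moment condition under which these BSDEs can always be solved on a given time interval. The answer differs from the Euclidean one in two respects. The exponent $1/2$ in the class $L\exp(a\sqrt{\log L})$ becomes $d_s/2$, and the critical constant is no longer allowed. The results hold for every initial law and for the gaskets of all dimensions.

The main difficulty is that $\langle W\rangle_T$ is unbounded. The Gaussian estimates for Girsanov densities used on $\mathbb R^d$ are then false, and the worst drift is not explicit. We compare different scales by folding the gasket onto itself. We then turn moment estimates into two-sided tail estimates whose error is small enough to decide the critical case.

Section 2 fixes notation and recalls known facts. Section 3 discusses earlier work on BSDEs and states the results. The estimates for $W$ are proved in Section 4 and applied to BSDEs in Section 5. Section 6 treats Markovian terminal values.

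## 2 Notations and related results

### 2.1 Brownian motion on the gasket

Fix $N\ge3$. Let $\mathrm V_0=\{w_1,\dots,w_N\}$ be the vertices of a regular simplex of side $1$ in $\mathbb R^{N-1}$, and let $F_i(x)=(x+w_i)/2$. The gasket is the non-empty compact set $\mathbb S=\bigcup_iF_i(\mathbb S)$, with normalized Hausdorff measure $\mu$. The setting of [17] is $N=3$. Put
$$\ell=N+2,\quad r=\frac N\ell,\quad d_f=\log_2N,\quad d_w=\log_2\ell,\quad \alpha=\frac{d_s}2=\frac{d_f}{d_w},\quad\gamma=1-\alpha .$$
Then
$$\ell^\alpha=N,\qquad \ell^{-\gamma}=r,\qquad d_f>1,\qquad \gamma<1/d_w<1/2,\qquad d_s>1.\tag{2.1}$$
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $N$, and also on $T,K_0,K_1$ in statements involving these parameters.

Let $(\mathcal E,\mathcal F(\mathbb S))$ be the standard Dirichlet form on $L^2(\mu)$; see [13]. It is invariant under the symmetries of the simplex, and $\mathcal F(\mathbb S)\subseteq C(\mathbb S)$. A continuous function $u$ lies in $\mathcal F(\mathbb S)$ exactly when all $u\circ F_i$ do, and
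$$\mathcal E(u,v)=r^{-1}\sum_i\mathcal E(u\circ F_i,v\circ F_i).\tag{2.2}$$
Harmonic functions satisfy
$$h(F_iw_j)=\ell^{-1}\Big(h(w_i)+h(w_j)+\sum_kh(w_k)\Big),\qquad i\ne j.\tag{2.3}$$
Let $h_i$ be the harmonic function with boundary value $1_{\{w_i\}}$. We normalize $\mathcal E$ by $\mathcal E(h_i,h_i)=1$, and write $\mathcal E_a=\mathcal E+a\langle\cdot,\cdot\rangle_\mu$.

Let $(X_t,\mathbb P_x)$ be the associated (reflected) Brownian motion on $C([0,\infty),\mathbb S)$, with semigroup $P_t$. Its continuous transition density satisfies ([2], [1, Section 8])
$$ct^{-\alpha}\exp\Big(-C\big(|x-y|^{d_w}/t\big)^{1/(d_w-1)}\Big)\le \mathbf p_t(x,y)\le Ct^{-\alpha},\qquad 0<t\le1.\tag{2.4}$$

Points have positive capacity, so there are no exceptional sets. By [8, Chapter 5], each finite measure $m$ is the Revuz measure of a unique positive continuous additive functional $B$, and $\mathbb E_xB_t=\int_0^t\int\mathbf p_s(x,y)\,m(dy)\,ds$. The functional is determined by its potential $u(x)=\mathbb E_x\int_0^\infty e^{-at}dB_t$, which is the solution of $\mathcal E_a(u,v)=\int v\,dm$, $v\in\mathcal F(\mathbb S)$.

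Let $\sigma_y=\inf\{t\ge0:X_t=y\}$. For $m=\delta_y$, the strong Markov property gives
$$\int_0^t\mathbf p_s(x,y)\,ds\le\mathbb P_x(\sigma_y\le t)\int_0^t\mathbf p_s(y,y)\,ds.$$
Hence
$$\mathbb P_x(\sigma_y\le t)\ge c\exp\Big(-C\big(|x-y|^{d_w}/t\big)^{1/(d_w-1)}\Big),\qquad0<t\le1.\tag{2.5}$$

### 2.2 Kusuoka measure and martingale representation

For $u\in\mathcal F(\mathbb S)$, let $M^{[u]}$ be the martingale part of $u(X_t)-u(X_0)$, and let $\nu_{\langle u\rangle}$ be the Revuz measure of $\langle M^{[u]}\rangle$. Thus $\int\phi\,d\nu_{\langle u\rangle}=2\mathcal E(\phi u,u)-\mathcal E(\phi,u^2)$. The *Kusuoka measure* is the probability measure $\nu=\frac1{2N}\sum_j\nu_{\langle h_j\rangle}$. It satisfies
$$\nu\le r\sum_i(F_i)_*\nu.\tag{2.6}$$

To see this, note that (2.2) gives $\nu_{\langle u\rangle}=r^{-1}\sum_i(F_i)_*\nu_{\langle u\circ F_i\rangle}$. The sums $\sum_j\nu_{\langle h_j\rangle}$ and $\sum_j\nu_{\langle h_j\circ F_i\rangle}$ are traces, so they may be computed in any orthonormal basis of boundary values. Take a constant, a multiple of $h_i-1/N$, and $N-2$ functions which vanish at $w_i$ and have sum zero on $\mathrm V_0$. By (2.3), composition with $F_i$ multiplies the second function by $r$ and the last $N-2$ by $1/\ell$, up to additive constants. Therefore $\sum_j\nu_{\langle h_j\circ F_i\rangle}\le r^2\sum_j\nu_{\langle h_j\rangle}$, which gives (2.6).

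For an initial law $\lambda$, let $(\mathcal F_t)$ be the usual augmentation of the filtration of $X$ under $\mathbb P_\lambda$. The next result combines [15, Theorem (5.4)] (see also [10]) with [21, Theorem 3], as in [17, Section 4.1].

**Theorem 2.1.** *There is a continuous martingale additive functional $W$, the Brownian martingale, such that $A=\langle W\rangle$ has Revuz measure $\nu$ and, under each $\mathbb P_\lambda$, every square-integrable martingale is its initial value plus a stochastic integral against $W$.*

By (2.4), $\sup_x\mathbb E_xA_t\to0$ as $t\to0$. Khas'minskii's lemma then gives, as in [17, Lemma 4.11],
$$\sup_x\mathbb E_xe^{\beta A_t}<\infty\qquad\text{for all }\beta,t>0.\tag{2.7}$$
A *control* is a predictable process $q$ with $|q|\le1$. We write $M^q=\int q\,dW$. By (2.7), the stochastic exponential of $\theta M^q$ is a martingale for every $\theta$. Moreover, $\sup_{s\le t}|M_s^q|$ has all exponential moments, uniformly in $q$ and $\lambda$. We use the convention $\operatorname{sgn}0=1$.

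## 3 Formulation of main results

Non-linear BSDEs on Euclidean spaces were solved by E. Pardoux and S. Peng [19] for square-integrable data, and in [3] for data in $L^p$, $p>1$. Y. Hu and S. Tang [11] proved existence for data in $L\exp(a\sqrt{\log L})$ when $a>K_1\sqrt{2T}$, and gave counterexamples for smaller $a$. Uniqueness was added in [4]. S. Fan and Y. Hu [7] showed that existence and uniqueness persist at $a=K_1\sqrt{2T}$.

For unbounded clocks or coefficients, the usual method is that of exponential weights, which goes back to N. El Karoui and S.-J. Huang [6] and is also the method of [17]. Its recent forms [22, 23] require a weighted moment of some order $p>1$. We know of no earlier result on the gasket below the $L^p$ scale.

Fix $T>0$, $K_0\ge0$, $K_1>0$ and an initial law $\lambda$. Write $\mathbb P=\mathbb P_\lambda$ and $\mathbb E=\mathbb E_\lambda$. The equation of [17] is
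$$Y_t=\xi+\int_t^Tg(s,Y_s)\,ds+\int_t^Tf(s,Y_s,Z_s)\,dA_s-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].\tag{3.1}$$
By *data* we mean a real $\mathcal F_T$-measurable $\xi$ and progressively measurable coefficients $g,f$ such that
$$|g(t,y)-g(t,\bar y)|\le K_0|y-\bar y|,\qquad|f(t,y,z)-f(t,\bar y,\bar z)|\le K_0|y-\bar y|+K_1|z-\bar z|,\tag{A.1}$$
$$\eta:=|\xi|+\int_0^T|g(t,0)|\,dt+\int_0^T|f(t,0,0)|\,dA_t<\infty\quad\text{a.s.}\tag{A.2}$$
For a control $q$, put
$$L^q_t=K_1M^q_t-\tfrac12K_1^2\langle M^q\rangle_t+K_0A_t,\qquad\Gamma^q_t=e^{L_t^q}.$$

**Definition 3.1.** A *solution* of (3.1) consists of a continuous adapted $Y$ and a predictable $Z$ with $\int_0^TZ^2dA<\infty$ a.s. We identify processes $Z$ which agree $dA\,d\mathbb P$-a.e.

We write $Y\in\mathcal D$ if, for every control $q$, the process $\Gamma^qY$ is of class (D); that is, its values at stopping times $\tau\le T$ are uniformly integrable.

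A Borel function $\Psi:[0,\infty)\to[0,\infty)$ is *admissible* if, for all data with $\mathbb E\Psi(\eta)<\infty$, equation (3.1) has a unique solution with $Y\in\mathcal D$.

Every $Y\in\mathcal D$ is of class (D), because $\Gamma^0\ge1$. By Hölder's inequality, $\mathcal D$ contains every continuous adapted $Y$ with $\sup_\tau\mathbb E|Y_\tau|^p<\infty$ for some $p>1$. In particular it contains the solutions constructed in [17].

We next define the critical constant. Let
$$\varrho_0(\theta)=\lim_{t\to\infty}\frac1t\log\sup_{x,q}\mathbb E_xe^{\theta M_t^q},\qquad\Lambda(\theta)=\lim_{m\to\infty}\ell^{-m}\varrho_0(r^{-m}\theta),\qquad\theta>0,\tag{3.2}$$
$$s^\alpha G(\log s)=\inf_{\theta>0}\frac{s+\Lambda(\theta)}\theta\quad(s>0),\qquad c_*=\max G.\tag{3.3}$$
Lemma 4.4 shows that the limits exist and that $G$ is positive, continuous and $(\log\ell)$-periodic. Thus $c_*\in(0,\infty)$ depends only on $N$.

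**Theorem 3.2.** *The function $\Psi_a(x)=x\exp\big(a(\log^+x)^{d_s/2}\big)$ is admissible if and only if*
$$a>c_*K_1T^{1-d_s/2}.$$

The threshold depends neither on $K_0$ nor on $\lambda$. On the planar gasket the exponent is $d_s/2=\log3/\log5\approx0.683$. Thus $\eta\in L^p$ suffices for any $p>1$, with no weight, whereas the Euclidean class $L\exp(a\sqrt{\log L})$ is insufficient for every $a$.

Theorem 3.2 follows from a description of all admissible functions. Define
$$\Pi_t(u)=\sup_q\mathbb P(L_t^q\ge u),\qquad b(x)=\sup\{u\ge0:xe^u\Pi_T(u)\ge1\},\qquad\Psi_*(x)=xe^{b(x)}\quad(x\ge1),$$
and
$$H(s)=K_1T^{\gamma}s^{\alpha}G\big(\log(s/T)\big)=K_1\inf_{\theta>0}\frac{s+T\Lambda(\theta)}\theta.\tag{3.4}$$

**Theorem 3.3.** *Let $\Psi:[0,\infty)\to[0,\infty)$ be Borel.*

*(a) If $\liminf_{x\to\infty}\Psi(x)/\Psi_*(x)>0$, then $\Psi$ is admissible.*

*(b) Otherwise there is $\xi\ge0$ with $\mathbb E\Psi(\xi)<\infty$ for which (3.1), with $g=0$ and $f=K_0|y|+K_1|z|$, has no solution with $Y$ of class (D). If $\lambda$ is a point mass, it has no solution with $Y\ge0$ either.*

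*(c) As $s\to\infty$,*
$$H(s)+c\,s^{d_s-1}\le b(e^s)\le(1+o(1))H(s).$$

The term $s^{d_s-1}$ is what excludes the critical constant. For the interval, where $d_s=1$, it would be bounded.

**Remark 3.4.** (i) Part (a) covers stochastic durations $\tau\le T$: multiply $g$ and $f$ by $1_{\{t\le\tau\}}$. We do not treat unbounded durations.

(ii) Uniqueness needs some restriction on $Y$, although none is stated in [17, Theorem 3.5(a)]. Since $\nu$ has full support, $A$ is strictly increasing. So there is a deterministic $z$, locally bounded on $[0,T)$, with $\int_0^Tz^2dA=\infty$ a.s. The process $1+\int z\,dW$, stopped on reaching $0$, is then a non-zero solution for zero data.

(iii) We do not have a closed form for $c_*$. We also do not decide whether $G$ is non-constant, or whether $b(e^s)-H(s)=O(s^{d_s-1})$.

The estimate in [17, Lemma 4.11] bounds $\log\mathbb E_xe^{\beta A_t}$, for fixed $t$, by a multiple of $\beta^{1/\gamma}$. The correct exponent is half of this.

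**Theorem 3.5.** *For $t>0$ and $\beta\ge1$,*
$$c\,t\beta^{1/(2\gamma)}\le\log\sup_x\mathbb E_xe^{\beta\langle W\rangle_t}\le C\big(1+t\beta^{1/(2\gamma)}\big).$$

The gain comes from the decay of $\nu$ on small cells, which also underlies the Sobolev inequalities of [18]. By Jensen's inequality, the theorem gives $\mathbb E_xA_t\le Ct^{2\gamma}$ for $t\le1$. The order $t^\gamma$ suggested in a remark in [16] rests on the bound $\mathbf p_t\ge ct^{-\alpha}$, which holds only near the diagonal.

Finally, terminal values that depend only on $X_T$ need no more than integrability.

**Theorem 3.6.** *For every non-negative Borel $\psi\in L^1(\mu)$,*
$$\sup_{x,q}\mathbb E_x\big[\Gamma_t^q\psi(X_t)\big]\le Ct^{-d_s/2}\|\psi\|_{L^1(\mu)},\qquad0<t\le T.\tag{3.5}$$
*If the data satisfy $\eta\le\psi(X_T)+\eta'$ for such a $\psi$ and a non-negative $\eta'\in L^2(\mathbb P)$, then (3.1) has a unique solution with $Y\in\mathcal D$.*

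## 4 Estimates for the Brownian martingale

### 4.1 Controlled exponential moments

For $\theta,\beta\ge0$, set
$$R_t^q(\theta,\beta)=\exp\big(\theta M_t^q-\tfrac12\theta^2\langle M^q\rangle_t+\beta A_t\big),\qquad\Phi_t(\theta,\beta)=\sup_{x,q}\mathbb E_xR_t^q(\theta,\beta).$$
This quantity is finite, at least $1$, and non-decreasing in each of $t,\theta,\beta$.

**Lemma 4.1.** *(a) Let $X'$ be a Brownian motion on $\mathbb S$ which is Markov with respect to a filtration $(\mathcal G_t)$, possibly larger than its own. Form $R'$ from $W'=W(X')$, $A'=A(X')$ and a $(\mathcal G_t)$-predictable control. Then $\mathbb E[R'_t\mid\mathcal G_0]\le\Phi_t$. In particular, $\Phi_{t+s}\le\Phi_t\Phi_s$.*

*(b) The supremum defining $\Phi_t$ may be restricted to controls with $|q|\equiv1$.*

*Proof.* (a) By additivity and the Markov property, $W'$ is a $(\mathcal G_t)$-martingale with bracket $A'$.

Suppose first that the control is *simple*. This means that, for a deterministic partition $0=t_0<\dots<t_n=t$, it equals on $(t_k,t_{k+1}]$ a $\mathcal G_{t_k}$-measurable variable with values in a finite set $D\subset[-1,1]$. Define
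$$\phi_n=1,\qquad\phi_k(x)=\max_{d\in D}\mathbb E_x\big[R^d_{t_{k+1}-t_k}\,\phi_{k+1}(X_{t_{k+1}-t_k})\big].\tag{4.1}$$
Backward induction gives $\mathbb E[R'_t\mid\mathcal G_0]\le\phi_0(X'_0)$. Choosing a maximizer in (4.1) as a function of $X_{t_k}$ gives a control on the canonical space which attains $\phi_0(x)$. Hence $\phi_0\le\Phi_t$.

Simple controls are dense among all controls in $L^2(dA'\,d\mathbb P)$, so Fatou's lemma gives the general case. For submultiplicativity, take $X'=X_{s+\cdot}$.

(b) Fix $x,q$, and let $Y_s=\mathbb E_x[R_t^q(\theta,\beta)\mid\mathcal F_s]/R_s^q(\theta,0)$. Then $Y_t=e^{\beta A_t}$. By Theorem 2.1 and Itô's formula, $dY=-\theta qZ\,dA+Z\,dW$ for a predictable $Z$.

Put $q'=\operatorname{sgn}Z$. The drift of $R^{q'}(\theta,0)Y$ is $\theta R^{q'}(\theta,0)(|Z|-qZ)\,dA\ge0$, and the supremum of this process is integrable by (2.7). Therefore $\mathbb E_xR_t^{q'}(\theta,\beta)\ge Y_0=\mathbb E_xR_t^q(\theta,\beta)$. ∎

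We have $\langle M^q\rangle\le A$, with equality when $|q|\equiv1$. So part (b) gives
$$\sup_{x,q}\mathbb E_xe^{\theta M_t^q}=\Phi_t(\theta,\theta^2/2),\tag{4.2}$$
$$U_t(p):=\sup_{x,q}\mathbb E_xe^{pL_t^q}=\Phi_t\big(pK_1,\tfrac12p(p-1)K_1^2+pK_0\big),\qquad p\ge1.\tag{4.3}$$
The process $e^{pL^q}$ is a submartingale. Applying part (a) to $X_{\tau+\cdot}$, we get, under any initial law and for bounded stopping times $\tau\le\sigma\le\tau+t$,
$$\mathbb E\big[e^{p(L^q_\sigma-L^q_\tau)}\mid\mathcal F_\tau\big]\le U_t(p).\tag{4.4}$$

The next lemma compares consecutive scales without losing a constant. Folding by a labelling of vertices was used by K. Pietruska-Pałuba [20] to construct reflected Brownian motion on the gasket; see also [12]. We combine it with (2.6).

**Lemma 4.2.** $\Phi_t(\theta,\beta)\le\Phi_{\ell t}(r\theta,r^2\beta)$.

*Proof.* Let $S_i$ be the isometry of $\mathbb S$ with $S_iw_j=w_{i+j}$, indices being taken modulo $N$. Define $\pi=S_i\circ F_i^{-1}$ on $F_i(\mathbb S)$. Two distinct cells meet only at $F_iw_j=F_jw_i$, where both definitions give $w_{i+j}$. So $\pi:\mathbb S\to\mathbb S$ is continuous.

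For $u,v\in\mathcal F(\mathbb S)$, put $\bar v=N^{-1}\sum_iv\circ F_i\circ S_i^{-1}$. By self-similarity and symmetry,
$$\langle u\circ\pi,v\rangle_\mu=\langle u,\bar v\rangle_\mu,\qquad\mathcal E_{\ell a}(u\circ\pi,v)=\ell\,\mathcal E_a(u,\bar v).$$
The resolvents $\mathcal R_a$ therefore satisfy $(\mathcal R_a\phi)\circ\pi=\ell\,\mathcal R_{\ell a}(\phi\circ\pi)$. Equivalently, $(P_t\phi)\circ\pi=P_{t/\ell}(\phi\circ\pi)$. Thus $X'_t=\pi(X_{t/\ell})$ is a Brownian motion with respect to $\mathcal G_t=\mathcal F_{t/\ell}$.

The process $B_t=A'_{\ell t}$ is a positive continuous additive functional of $X$. Its $\ell$-potential is $u\circ\pi$, where $u$ is the $1$-potential of $A$. Now
$$\mathcal E_\ell(u\circ\pi,v)=\ell\int\bar v\,d\nu=r^{-1}\sum_i\int v\circ F_i\,d\nu.$$
So the Revuz measure of $B$ is $r^{-1}\sum_i(F_i)_*\nu$, which dominates $r^{-2}\nu$ by (2.6). Hence $dA\le r^2dB$.

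By Theorem 2.1, $W'_{\ell t}=\int_0^t\zeta\,dW$ for a predictable $\zeta$. Since $\zeta^2dA=dB$, we may take $|\zeta|\ge1/r$ everywhere. Given a control $q$, define a $(\mathcal G_t)$-predictable control by $q'_{\ell t}=q_t/(r\zeta_t)$. Then $M_t^q=r\int_0^{\ell t}q'\,dW'$ and $A_t\le r^2A'_{\ell t}$. Thus $R_t^q(\theta,\beta)\le R'_{\ell t}(r\theta,r^2\beta)$, and Lemma 4.1(a) completes the proof. ∎

Let $m\ge0$ be the least integer with $r^{-m}\ge\theta\vee\sqrt\beta$. Iterating the lemma gives $\Phi_t(\theta,\beta)\le\Phi_{\ell^mt}(1,1)\le\Phi_1(1,1)^{1+\ell^mt}$. Consequently
$$\log\Phi_t(\theta,\beta)\le C\big(1+t(1+\theta+\sqrt\beta)^{1/\gamma}\big),\qquad\log U_t(p)\le C(1+tp^{1/\gamma}).\tag{4.5}$$

### 4.2 Growth rates

We shall build controls from two operations. To *wait* means to use the control $0$; while we wait, none of $M^q,R^q,L^q$ decreases. To *run* a control $q$, given under $\mathbb P_y$, from a stopping time at which $X=y$ means to apply $q$ to the shifted path. For this we take a version of $q$ that is predictable in the uncompleted filtration.

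**Lemma 4.3.** *The limit $\varrho=\varrho(\theta,\beta)=\lim_{t\to\infty}t^{-1}\log\Phi_t(\theta,\beta)$ exists, and for all $t\ge0$,*
$$t\varrho\le\log\Phi_t(\theta,\beta)\le t\varrho+C(1+\varrho)^{1/d_w}.$$

*Proof.* The existence of the limit and the lower bound follow from submultiplicativity.

For $0<\delta\le1$, (2.5) gives
$$\kappa(\delta):=\inf_{x,y}\mathbb P_x(\sigma_y\le\delta)\ge\exp\big(-C\delta^{-1/(d_w-1)}\big).\tag{4.6}$$
Fix $y$ and $q$. In each of $k$ consecutive intervals of length $t+\delta$, wait for $X$ to hit $y$. If this happens within time $\delta$, run $q$ for time $t$. Wait during the rest of the interval. The strong Markov property gives $\Phi_{k(t+\delta)}\ge(\kappa(\delta)\mathbb E_yR_t^q)^k$.

Letting $k\to\infty$ and optimizing over $y,q$, we obtain $\kappa(\delta)\Phi_t\le e^{(t+\delta)\varrho}$. Now take $\delta=(1+\varrho)^{1/d_w-1}$. ∎

By (4.2), the function $\varrho_0$ in (3.2) equals $\varrho(\theta,\theta^2/2)$. It is finite, convex and non-decreasing.

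**Lemma 4.4.** *The limit $\Lambda$ in (3.2) exists, and*
$$\Lambda(\theta/r)=\ell\Lambda(\theta),\qquad c\theta^{1/\gamma}\le\Lambda(\theta)\le C\theta^{1/\gamma},\qquad\Lambda\le\varrho_0,\qquad\lim_{\theta\to\infty}\frac{\varrho_0(\theta)}{\Lambda(\theta)}=1.$$
*The function $G$ is positive, continuous and $(\log\ell)$-periodic.*

*Proof.* Lemma 4.2 gives $\varrho_0(\theta/r)\le\ell\varrho_0(\theta)$. The sequence in (3.2) therefore decreases to a convex non-decreasing limit $\Lambda\le\varrho_0$, which satisfies the scaling identity.

To prove positivity, take $m$ large and let $y=F_1^m(w_2)$. Then $|y-w_1|=2^{-m}$ and $h_1(y)=1-r^m$. By (2.5), the process started at either of $y,w_1$ hits the other within time $\ell^{-m}$ with probability at least $c_1>0$, independently of $m$.

Let $\sigma$ be the hitting time of $\mathrm V_0$. Under $\mathbb P_y$,
$$h_1(X_{t\wedge\sigma})-h_1(y)=M^{[h_1]}_{t\wedge\sigma}=\sqrt{2N}\,M^q_{t\wedge\sigma}$$
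for some control $q$, because $\nu_{\langle h_1\rangle}\le2N\nu$. Also $\mathbb P_y(X_\sigma\ne w_1)=r^m$. So, with probability at least $c_1-r^m\ge c_1/2$, we have $\sigma\le\ell^{-m}$, $X_\sigma=w_1$ and $M^q_\sigma=r^m/\sqrt{2N}$.

After $\sigma$, wait for the return to $y$. Perform this cycle $k$ times and wait thereafter. This gives
$$\Phi_{2k\ell^{-m}}(\theta,\theta^2/2)\ge(c_1^2/2)^k\exp\big(k\theta r^m/\sqrt{2N}\big).$$
It follows that $2\Lambda(\theta)\ge\theta/\sqrt{2N}+\log(c_1^2/2)$, which is positive for large $\theta$. Scaling and monotonicity now give the two power bounds.

By Dini's theorem, the convergence to $\Lambda$ is uniform on $[1,1/r]$. Hence $\varrho_0/\Lambda\to1$ at infinity.

Finally, the infimum in (3.3) is positive and concave in $s$. Replacing $\theta$ by $\theta/r$ shows that it is multiplied by $\ell r=\ell^\alpha$ when $s$ is multiplied by $\ell$. This proves the assertions on $G$. ∎

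*Proof of Theorem 3.5.* The upper bound is (4.5) with $\theta=0$. By the Cauchy–Schwarz inequality, $(\mathbb E_xe^{\theta M_t^q})^2\le\mathbb E_xe^{2\theta^2A_t}$. Lemmas 4.3 and 4.4 then give $\log\Phi_t(0,\beta)\ge2t\Lambda(\sqrt{\beta/2})\ge ct\beta^{1/(2\gamma)}$. ∎

### 4.3 Tails of the Girsanov weights

Let $\Sigma(p)=\lim_{t\to\infty}t^{-1}\log U_t(p)$ for $p\ge1$. This function is convex and non-decreasing. By (4.3) and the monotonicity of $\Phi$,
$$\Lambda\big(K_1\sqrt{p(p-1)}\big)\le\Sigma(p)\le\varrho_0(K_1p+K_0/K_1),\qquad p>1.\tag{4.7}$$
In particular, $\Sigma(p)\asymp p^{1/\gamma}$ for $p\ge2$. Put
$$J_t(u)=\sup_{p\ge1}\big(pu-t\Sigma(p)\big).$$
For $t\in[T/2,T]$ and large $u$, it follows that $J_t(u)\asymp u^{1/\alpha}$ and that the supremum is attained at some $p\asymp u^{\gamma/\alpha}$.

Since we may wait after a level has been reached,
$$\Pi_t(u)=\sup_q\mathbb P\big(\max_{s\le t}L_s^q\ge u\big).\tag{4.8}$$

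A large deviation principle would determine $\log\Pi_t(u)$ only up to $o(u^{1/\alpha})$. The critical case requires an error $o(u)$, and no smoothness of $\Sigma$ is available. We obtain such an error by joining two exponentially tilted controls at a time supplied by the intermediate value theorem. D. Burago [5] used a related topological idea to bound the error in a subadditive limit.

**Proposition 4.5.** *For all large $u$ and all $t\in[T/2,T]$,*
$$\big|\log\Pi_t(u)+J_t(u)\big|\le Cu^{1/d_f}.$$

*Proof.* Write $\omega=u^{1/d_f}$, $v=u^{\gamma/\alpha}$ and $\delta=\omega u^{-1/\alpha}$. Then $uv=v^{1/\gamma}=u^{1/\alpha}$, and $\delta\to0$ as $u\to\infty$. For $p\asymp v$, (2.1), (4.6) and Lemma 4.3 give
$$p\le C\omega,\qquad\delta\Sigma(p)\le C\omega,\qquad\kappa(\delta)\ge e^{-C\omega},\qquad U_s(p)\le e^{s\Sigma(p)+C\omega}\quad(s\ge0).\tag{4.9}$$
The upper bound follows from $\Pi_t(u)\le e^{-pu}U_t(p)$, with $p$ the maximizer in $J_t(u)$. We prove the lower bound in three steps.

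**Step 1.** *Two neighbouring tilts.* Put $t'=t-3\delta$. For each $p\ge1$, Lemma 4.3 allows us to choose $x_p,q_p$ with
$$\mathbb E_{x_p}e^{pL_{t'}}\ge\tfrac12e^{t'\Sigma(p)}\ge\tfrac12,\qquad L=L^{q_p}.$$
Let $\mathbb Q_p$ be the probability measure proportional to $e^{pL_{t'}}\mathbb P_{x_p}$. By the Cauchy–Schwarz inequality, Doob's inequality and (4.5), for any $B>0$,
$$\mathbb Q_p\big(\max_{s\le t'}L_s\ge Bu\big)\le2U_T(2p)e^{-pBu}\le\exp(Cp^{1/\gamma}-pBu).\tag{4.10}$$
Directly from the definition,
$$\mathbb Q_p(L_{t'}<u)\le2\exp\big(pu-t'\Sigma(p)\big).$$
Hence, for a small fixed $\varepsilon>0$, the probability $\mathbb Q_p(L_{t'}\ge u)$ tends to $0$ when $p=\varepsilon v$ and to $1$ when $p=v/\varepsilon$. Next fix $B$ so large that the bound (4.10) tends to $0$ uniformly for $p\in[\varepsilon v,v/\varepsilon]$.

On a grid of mesh at most $1/u$ in this interval, there are consecutive points $p<p'$ such that, with $L=L^{q_p}$ and $L'=L^{q_{p'}}$,
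$$\mathbb Q_p(L_{t'}<u)\ge\tfrac12,\qquad\mathbb Q_{p'}(L'_{t'}\ge u)\ge\tfrac12.$$

**Step 2.** *The joining time.* Under $\mathbb Q_p\otimes\mathbb Q_{p'}$, with probability at least $1/5$, both of these events occur and both paths stay below $Bu$ on $[0,t']$. In that case the continuous function $s\mapsto L_s+L'_{t'-s}$ is at least $u$ at $s=0$ and less than $u$ at $s=t'$. It therefore equals $u$ at some $s$, and $|L_s|\le Bu$ at that time.

Divide $[0,t']$ into at most $C/\delta$ intervals of length at most $\delta$. For such an interval $[s_1,s_2]$ and an integer $j$ with $|j|\le Bu+1$, define
$$\tau=\inf\{s\in[s_1,s_2]:L_s\in[j,j+1]\},$$
$$\tau'=\inf\{s\in[t'-s_2,t'-s_1]:L'_s\in[u-j-1,u-j]\},$$
with $\inf\emptyset=\infty$. By the union bound, some deterministic choice of the interval and of $j$ gives
$$\mathbb Q_p(\tau<\infty)\,\mathbb Q_{p'}(\tau'<\infty)\ge c\delta/u\ge e^{-C\omega}.$$
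On the other hand, conditioning at $\tau$ and at $\tau'$ and using (4.4) and (4.9), we have
$$\mathbb Q_p(\tau<\infty)\le\mathbb P_{x_p}(\tau<\infty)\exp\big(p(j+1)-s_1\Sigma(p)+C\omega\big),$$
$$\mathbb Q_{p'}(\tau'<\infty)\le\mathbb P_{x_{p'}}(\tau'<\infty)\exp\big(p'(u-j)-(t'-s_2)\Sigma(p')+C\omega\big).$$
Here $(p'-p)|u-j|\le C$, $\Sigma(p')\ge\Sigma(p)$ and $s_1+t'-s_2\ge t-4\delta$. Multiplying the two bounds and using (4.9) again yields
$$\mathbb P_{x_p}(\tau<\infty)\,\mathbb P_{x_{p'}}(\tau'<\infty)\ge e^{-p(u-1)+t\Sigma(p)-C\omega}\ge e^{-J_t(u-1)-C\omega}.\tag{4.11}$$

**Step 3.** *Concatenation.* Under $\mathbb P$, wait until $X$ hits $x_p$ and run $q_p$ up to $\tau$. Then wait until $X$ hits $x_{p'}$ and run $q_{p'}$ up to $\tau'$.

Suppose that both waits last at most $\delta$ and that $\tau,\tau'$ are finite. The total time is then at most $2\delta+s_2+t'-s_1\le t$, and the level reached is at least $j+(u-j-1)=u-1$. By the strong Markov property, (4.8) and (4.11),
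$$\Pi_t(u-1)\ge\kappa(\delta)^2e^{-J_t(u-1)-C\omega}.$$
Together with (4.9), this is the lower bound at level $u-1$. ∎

**Corollary 4.6.** *For all large $u$, $\;0<\Pi_T(u+1)\le u^{-2}\Pi_T(u)$.*

*Proof.* Positivity is contained in Proposition 4.5. Let $\varepsilon=u^{-\gamma/\alpha}$, and let $p$ be the maximizer in $J_T(u)$. Then
$$J_{T-\varepsilon}(u)\ge J_T(u)+\varepsilon\Sigma(p)\ge J_T(u)+cu.$$
Since $d_f>1$, Proposition 4.5 gives $\Pi_{T-\varepsilon}(u)\le e^{-cu/2}\Pi_T(u)$ for large $u$.

If $L_T^q\ge u+1$, then the first passage time $\tau$ at level $u$ satisfies either $\tau\le T-\varepsilon$, or $T-\varepsilon<\tau\le T$ and $L^q_T-L^q_\tau\ge1$. In the second case apply (4.4) and (4.5) with exponent $\varepsilon^{-\gamma}$. The increment has conditional probability at most $C\exp(-\varepsilon^{-\gamma})$. By (4.8),
$$\Pi_T(u+1)\le\big(e^{-cu/2}+C\exp(-u^{\gamma^2/\alpha})\big)\Pi_T(u).\qquad∎$$

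In particular, $b$ is finite and non-decreasing on $[1,\infty)$, and $b(x)\to\infty$.

*Proof of Theorem 3.3(c).* By (3.4), $H(s)\asymp s^\alpha$.

For the lower bound, let $u=H(s)+c_0s^{2\alpha-1}$ with $0<c_0\le1$, and let $p\asymp s^\gamma$ be the maximizer in $J_T(u)$. Since $\sqrt{p(p-1)}\ge p-\frac23$ for $p\ge2$, (4.7) and (3.4) give
$$T\Sigma(p)\ge T\Lambda\big(K_1(p-\tfrac23)\big)\ge(p-\tfrac23)H(s)-s.$$
Therefore, using $\gamma+2\alpha-1=\alpha$,
$$J_T(u)-u=(p-1)u-T\Sigma(p)\le s-\tfrac13H(s)+Cc_0s^\alpha.$$
By Proposition 4.5,
$$s+u+\log\Pi_T(u)\ge\tfrac13H(s)-Cc_0s^\alpha-Cs^{\alpha/d_f}.$$
For a small fixed $c_0$, this is positive for all large $s$. Thus $b(e^s)\ge u$.

For the upper bound, let $\theta\asymp s^\gamma$ attain the infimum in (3.4), and define $p$ by $K_1p+K_0/K_1=\theta$. By (4.7) and Lemmas 4.3 and 4.4,
$$s+\log U_T(p)\le s+T\Lambda(\theta)+o(s)=\frac{\theta H(s)}{K_1}+o(s)=(p-1)H(s)+o(s).$$
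Fix $\varepsilon>0$. For every $u\ge(1+\varepsilon)H(s)$, Markov's inequality gives
$$s+u+\log\Pi_T(u)\le s+\log U_T(p)-(p-1)u\le-\varepsilon(p-1)H(s)+o(s).$$
Since $(p-1)H(s)\asymp s$, this is negative for large $s$. Thus $b(e^s)\le(1+\varepsilon)H(s)$. ∎

## 5 Solvability of BSDEs driven by the Brownian martingale

As in Hu and Tang [11], we estimate solutions by a supremum over Girsanov weights. For a random variable $\chi$ and a continuous adapted process $Y$, put
$$\|\chi\|_*=\sup_q\mathbb E\big[\Gamma_T^q|\chi|\big],\qquad\|Y\|_{\mathcal D}=\sup_q\sup_{\tau\le T}\mathbb E\big[\Gamma_\tau^q|Y_\tau|\big].$$
Note that $\mathbb E|\chi|\le\|\chi\|_*\le C\|\chi\|_{L^2(\mathbb P)}$.

### 5.1 Existence and uniqueness

**Lemma 5.1.** *Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be solutions with $Y,\bar Y\in\mathcal D$, for data $(\xi,g,f)$ and $(\bar\xi,\bar g,\bar f)$. Put*
$$B_t=\int_0^t|(g-\bar g)(s,\bar Y_s)|\,ds+\int_0^t|(f-\bar f)(s,\bar Y_s,\bar Z_s)|\,dA_s.$$
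*Then $\|Y-\bar Y\|_{\mathcal D}\le e^{K_0T}\big\||\xi-\bar\xi|+B_T\big\|_*$.*

*Proof.* We may assume that the right side is finite. Write $\hat Y=Y-\bar Y$ and $\hat Z=Z-\bar Z$. By Tanaka's formula and (A.1),
$$d(|\hat Y|+B)\ge-K_0|\hat Y|\,dt-\big(K_0|\hat Y|+K_1|\hat Z|\big)dA+\operatorname{sgn}(\hat Y)\hat Z\,dW.$$
Given $q$ and $\tau$, replace $q$ on $(\tau,T]$ by $\operatorname{sgn}(\hat Y)\operatorname{sgn}(\hat Z)$. This does not change $\Gamma_\tau^q$. Since $d\Gamma^q=\Gamma^q(K_0\,dA+K_1q\,dW)$, the process $e^{K_0t}\Gamma_t^q(|\hat Y_t|+B_t)$ is a local submartingale on $[\tau,T]$.

It is of class (D), because $\hat Y\in\mathcal D$ and $\Gamma_\sigma^qB_\sigma\le\mathbb E[\Gamma_T^qB_T\mid\mathcal F_\sigma]$ for $\sigma\le T$. Comparing its expectations at $\tau$ and $T$ proves the lemma. ∎

**Proposition 5.2.** *If $\lim_{k\to\infty}\|\eta1_{\{\eta>k\}}\|_*=0$, then (3.1) has a unique solution with $Y\in\mathcal D$. Moreover, $\|Y\|_{\mathcal D}\le e^{K_0T}\|\eta\|_*$.*

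*Proof.* Lemma 5.1 gives the uniqueness of $Y$, and the martingale part of $Y$ determines $Z$. Comparison with zero data gives the estimate. It remains to prove existence.

**Step 1.** *Bounded data.* Suppose that $\xi$, $g(\cdot,0)$ and $f(\cdot,0,0)$ are bounded. We recall the weighted iteration of [6, 17]. Let $\Theta_t=t+A_t$ and $\beta\ge2$, and give predictable pairs $(y,z)$ the squared norm $\mathbb E\int_0^Te^{\beta\Theta}(y^2d\Theta+z^2dA)$.

For a pair of finite norm, put $g_t=g(t,y_t)$ and $f_t=f(t,y_t,z_t)$. By (2.7), the variable $I=\int_0^Te^{\beta\Theta_t}(g_t^2dt+f_t^2dA_t)$ is integrable. Theorem 2.1 provides a solution $(Y,Z)$ of the equation with these frozen coefficients, and the Cauchy–Schwarz inequality gives
$$e^{\beta\Theta_t/2}|Y_t|\le\mathbb E\big[e^{\beta\Theta_T/2}|\xi|+(I/\beta)^{1/2}\mid\mathcal F_t\big].$$
By Doob's inequality, the supremum of the left side is square integrable. Itô's formula then yields
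$$\mathbb E\int_0^Te^{\beta\Theta}\big(\tfrac\beta2Y^2d\Theta+Z^2dA\big)\le\mathbb E\big[e^{\beta\Theta_T}\xi^2\big]+\tfrac2\beta\,\mathbb EI.$$
Applied to differences, this shows that $(y,z)\mapsto(Y,Z)$ is a contraction for large $\beta$. Its fixed point is a solution with $\mathbb E\sup_tY_t^2<\infty$, so $Y\in\mathcal D$.

**Step 2.** *Convergence of $Y^n$.* Let $(Y^n,Z^n)$ be the solution for the data
$$\xi1_{\{|\xi|\le n\}},\qquad g-g(t,0)1_{\{|g(t,0)|>n\}},\qquad f-f(t,0,0)1_{\{|f(t,0,0)|>n\}}.$$
Let $\eta_n$ be the expression in (A.2) formed from the three discarded parts. Then $\eta_n\le\eta$ and $\eta_n\to0$ a.s. For each $k$,
$$\|\eta_n\|_*\le\|\eta1_{\{\eta>k\}}\|_*+C\|\eta_n\wedge k\|_{L^2(\mathbb P)},$$
so $\|\eta_n\|_*\to0$. By Lemma 5.1, $\|Y^m-Y^n\|_{\mathcal D}\le e^{K_0T}\|\eta_n\|_*$ for $m\ge n$.

Write $\hat Y=Y^m-Y^n$ and $\tau=T\wedge\inf\{t:|\hat Y_t|\ge\varepsilon\}$. Then
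$$\mathbb P\big(\sup_t|\hat Y_t|\ge\varepsilon\big)\le\varepsilon^{-1}\mathbb E|\hat Y_\tau|\le\varepsilon^{-1}\|\hat Y\|_{\mathcal D}.$$
Thus $Y^n$ converges uniformly in probability to a continuous adapted $Y$. Fatou's lemma gives $\|Y-Y^n\|_{\mathcal D}\to0$. Uniform approximation in $L^1$ preserves uniform integrability, so $Y\in\mathcal D$.

**Step 3.** *Convergence of $Z^n$.* Let $\hat Z=Z^m-Z^n$. Apply Itô's formula to $\hat Y^2$ on $[0,\tau]$, and use $2\varepsilon K_1|\hat Z|\le\frac12\hat Z^2+2K_1^2\varepsilon^2$. This gives
$$\tfrac12\mathbb E\int_0^\tau\hat Z^2dA\le\varepsilon^2+2\varepsilon\,\mathbb E\eta+2\varepsilon^2(K_0+K_1^2)(T+\mathbb EA_T).$$
For fixed $\varepsilon$, $\mathbb P(\tau<T)\to0$ as $m,n\to\infty$. Since $\varepsilon$ is arbitrary, $\int_0^T\hat Z^2dA\to0$ in probability.

There is therefore a predictable $Z$ with $\int_0^T(Z^n-Z)^2dA\to0$ in probability. By (A.1) and (A.2), every term of the approximating equations converges in probability, and $(Y,Z)$ solves (3.1). ∎

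*Proof of Theorem 3.3(a).* Let $\mathbb E\Psi(\eta)<\infty$. By the hypothesis on $\Psi$, $\mathbb E[\Psi_*(\eta);\eta>k]\to0$ as $k\to\infty$. Fix a control $q$ and consider the event $\{\eta>k\}$, with $k$ large.

If $L_T^q\le b(\eta)+2$, then $\Gamma_T^q\eta\le e^2\Psi_*(\eta)$.

Otherwise, let $n$ be the integer with $n+1\le L_T^q<n+2$. Then $n>b(\eta)\ge b(k)$, so $\eta e^n\Pi_T(n)<1$ by the definition of $b$. Hence $\Gamma_T^q\eta\le e^2/\Pi_T(n)$. A given value of $n$ occurs with probability at most $\Pi_T(n+1)$.

Combining the two cases,
$$\|\eta1_{\{\eta>k\}}\|_*\le e^2\,\mathbb E[\Psi_*(\eta);\eta>k]+e^2\sum_{n>b(k)}\frac{\Pi_T(n+1)}{\Pi_T(n)}.$$
The right side tends to $0$ by Corollary 4.6, and Proposition 5.2 applies. ∎

### 5.2 Non-existence and the critical constant

*Proof of Theorem 3.3(b).* The definition of $b$ and the monotonicity of $\Pi_T$ give $\Pi_T(b(x)-1)\ge1/\Psi_*(x)$. By Corollary 4.6, for large $x$,
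$$\Pi_T(b(x)-2)\ge(b(x)-2)^2/\Psi_*(x).$$
Since $\liminf\Psi/\Psi_*=0$, we can choose $x_k\ge k^3$ such that
$$\Psi(x_k)\le k^{-3}\Psi_*(x_k),\qquad\Pi_T(b(x_k)-2)>k/\Psi_*(x_k).$$
The measure $\mathbb P$ has no atoms on $\mathcal F_T$, because $X_T$ has a density. So there are controls $q_k$ and events $E_k\in\mathcal F_T$ with
$$E_k\subseteq\{L_T^{q_k}\ge b(x_k)-2\},\qquad\mathbb P(E_k)=k/\Psi_*(x_k)\le k^{-2}.$$
Let $\xi=\sup_kx_k1_{E_k}$. Almost surely only finitely many $E_k$ occur, so $\xi$ is finite, and
$$\mathbb E\Psi(\xi)\le\Psi(0)+\sum_kk^{-2}<\infty,\qquad\mathbb E\big[\Gamma_T^{q_k}\xi\big]\ge ke^{-2}.\tag{5.1}$$

Suppose that $(Y,Z)$ solves (3.1) with $g=0$ and $f=K_0|y|+K_1|z|$, and that $Y\ge0$ and $\mathbb EY_0<\infty$. For any control $q$, the drift of $\Gamma^qY$ is $K_1\Gamma^q(qZ-|Z|)\,dA\le0$. So $\Gamma^qY$ is a non-negative supermartingale, and $\mathbb E[\Gamma_T^q\xi]\le\mathbb EY_0$. This contradicts (5.1).

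A solution of class (D) would be a supermartingale, since $f\ge0$. It would then satisfy $Y\ge0$ and $\mathbb EY_0<\infty$, so there is none. If $\lambda$ is a point mass, $Y_0$ is constant, so no non-negative solution exists. ∎

*Proof of Theorem 3.2.* Put $a_*=c_*K_1T^\gamma$. By (3.4), $H(s)\le a_*s^\alpha$. By the periodicity of $G$, equality holds along a sequence $s_k\to\infty$.

If $a>a_*$, Theorem 3.3(c) gives $\Psi_a/\Psi_*\to\infty$, so $\Psi_a$ is admissible by part (a). If $a\le a_*$, part (c) gives
$$\frac{\Psi_a(e^{s_k})}{\Psi_*(e^{s_k})}\le\exp\big(-c\,s_k^{d_s-1}\big)\longrightarrow0,$$
since $d_s>1$. By part (b), $\Psi_a$ is not admissible. ∎

## 6 Markovian terminal values

*Proof of Theorem 3.6.* We use an iteration of Moser type. By monotone convergence and Fatou's lemma, it suffices to prove (3.5) for bounded $\psi$ and simple controls.

Fix $n\ge1$, and add the times $t_i=t(1-\ell^{-i})$, $0\le i\le n$, to the partition of the control. Carry out the recursion (4.1) for $\Gamma=R(K_1,K_0)$, with terminal function $\psi$. Let $\psi_i$ be the function obtained at time $t_i$. Then $\mathbb E_x[\Gamma_t^q\psi(X_t)]\le\psi_0(x)$. Moreover, with $s_i=t_{i+1}-t_i$, there is a control $q_i$ such that
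$$\psi_i(x)=\mathbb E_x\big[\Gamma_{s_i}^{q_i}\psi_{i+1}(X_{s_i})\big],\qquad0\le i<n.$$

Define $p_i$ by $1/p_i=1-r^i$, so that $p_0=\infty$ and $p_i\downarrow1$. Since $s_i\le T\ell^{-i}$, (4.5) gives $U_{s_i}(r^{-i-1})\le C$. By Hölder's inequality,
$$\psi_i\le C^{r^{i+1}}\big(P_{s_i}\psi_{i+1}^{p_{i+1}}\big)^{1/p_{i+1}}.$$
For $s\le T$ and $1\le p\le\infty$, (2.4) and interpolation give $\|P_s\|_{L^1\to L^p}\le(Cs^{-\alpha})^{1-1/p}$. Thus, with norms taken with respect to $\mu$,
$$\|\psi_i\|_{p_i}\le C^{r^{i+1}}\big(Ct^{-\alpha}\ell^{i\alpha}\big)^{r^i-r^{i+1}}\|\psi_{i+1}\|_{p_{i+1}}.$$
For $i=0$ this bound holds at every point. The same Hölder estimate over the remaining time $t\ell^{-n}$ gives $\|\psi_n\|_{p_n}\le C\|\psi\|_{p_n}$.

Since $\sum_{i\ge0}(r^i-r^{i+1})=1$ and $\sum_i(i+1)r^i<\infty$, multiplying these bounds yields
$$\mathbb E_x\big[\Gamma_t^q\psi(X_t)\big]\le Ct^{-\alpha}\|\psi\|_{p_n},$$
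with $C$ independent of $n$. Letting $n\to\infty$ proves (3.5).

Finally, if $\eta\le\psi(X_T)+\eta'$, then (3.5), integrated against $\lambda$, gives
$$\|\eta1_{\{\eta>2k\}}\|_*\le C\|\psi1_{\{\psi>k\}}\|_{L^1(\mu)}+C\|\eta'1_{\{\eta'>k\}}\|_{L^2(\mathbb P)}\longrightarrow0.$$
Proposition 5.2 completes the proof. ∎

**Remark 6.1.** The Feynman–Kac formula of [17, Theorem 3.19] expresses the solution $u(s,x)$ of a semi-linear parabolic equation, with terminal function $\psi\in L^2(\mu)$, as the initial value of a BSDE under $\mathbb P_x$. That BSDE is stopped at time $T-s$ or on hitting $\mathrm V_0$, and its terminal value is bounded by $|\psi|(X_{T-s})$ plus a constant.

For coefficients satisfying (A.1), Theorem 3.6 and Remark 3.4(i) show that this formula defines a function $u_\psi$ for every $\psi\in L^1(\mu)$. By Lemma 5.1 and (3.5), for fixed coefficients and boundary values,
$$\sup_x|u_\psi(s,x)-u_{\bar\psi}(s,x)|\le C(T-s)^{-d_s/2}\|\psi-\bar\psi\|_{L^1(\mu)},\qquad 0\le s<T.$$
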